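\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\kk}{{\bf k}}

\begin{document}

\title[Derived invariance of the Dixmier--Moeglin equivalence]
{Derived invariance of the Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Primitive ideal, Dixmier--Moeglin equivalence, derived equivalence, noetherian bimodule}

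\begin{abstract}
The Dixmier--Moeglin equivalence is shown to be a derived invariant of
noetherian algebras over any field. This answers a question of Bell, Wang
and Yee for such algebras. The result extends to left noetherian algebras
whose prime factors are right Goldie, and so to all left noetherian algebras
of finite Gelfand--Kirillov dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Bell, Wang and Yee ask in \cite[Section 1]{BWY} whether satisfying the
Dixmier--Moeglin equivalence is a derived invariant. They prove that it is a
Morita invariant \cite[Theorem 1.3]{BWY}, and that it depends only on the
poset of prime ideals when the dimension of the algebra is smaller than the
cardinality of the base field \cite[Theorem 1.1]{BWY}. Neither theorem
decides the question, because derived equivalent algebras can have
non-homeomorphic prime spectra. Our aim is to prove that the answer is yes
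for all noetherian algebras over any field. No assumption is made on finite
generation, growth, global dimension or the Nullstellensatz.

The Dixmier--Moeglin equivalence asserts that the primitive, the rational and
the locally closed prime ideals of an algebra are the same. It was
established for enveloping algebras of finite dimensional complex Lie
algebras by Dixmier \cite{Dix} and Moeglin \cite{Moe}, and for many quantized
coordinate rings by Goodearl and Letzter \cite{GoLe}. It fails for certain
polycyclic group algebras, as Lorenz showed \cite{Lor}, and for certain
noetherian domains of finite Gelfand--Kirillov dimension \cite{BLLM}. A
survey is given in \cite{Bel}.

The closest earlier work, besides \cite{BWY}, concerns two prime noetherian
rings joined by a \emph{bond}, that is, by a nonzero bimodule which is
finitely generated and torsionfree on both sides. The transfer of
primitivity and related properties across bonds goes back to Jategaonkar
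\cite{Jat2} and Letzter \cite{Let}, who applied it to the Dixmier--Moeglin
equivalence for finite extensions; see also \cite[Chapter 8]{GoWa}. We show
that a two-sided tilting complex, which exists by a theorem of Rickard
\cite{Ric2}, joins every prime factor of one algebra to a prime factor of the
other by such a bimodule.

The algebras in \cite{BWY} are only assumed to be left noetherian. In that
setting the cohomology of a perfect complex of right modules need not be
finitely generated, so bonds have to be replaced by something weaker. We
obtain the Dixmier--Moeglin equivalence at every prime ideal whose factor
ring is right Goldie. This settles the question also for left noetherian
algebras without free subalgebras of rank two, such as those of finite
Gelfand--Kirillov dimension. One case is left open: we prove nothing about a
prime factor that is left noetherian but not right Goldie.

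Section 1 introduces half-bonds and proves the transfer results for them,
adapting the known arguments for bonds. Section 2 constructs half-bonds from
a complex of bimodules. Section 3 contains the main results, Theorems
\ref{main} and \ref{fine}, together with a corollary on other changes of
algebra and an example.

\medskip
In what follows $\kk$ is an arbitrary field. Algebras are unital
$\kk$-algebras, and $\kk$ acts centrally on all bimodules. Noetherian means
left and right noetherian, and primitive means left primitive. Two algebras
are \emph{derived equivalent} if there is a $\kk$-linear triangle equivalence
between their bounded derived categories of left modules.

For a prime left noetherian algebra $A$ we write $Q(A)$ for its left Goldie
quotient ring, which is simple artinian. If $A$ is right Goldie as well, then
$Q(A)$ is also its right quotient ring and is flat over $A$ on both sides.
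Common denominators, and the fact that every nonzero ideal of $A$ contains a
regular element, are used freely \cite[Chapters 6 and 7]{GoWa}. A prime ideal
$P$ of a left noetherian algebra $R$ is \emph{rational} if the center of
$Q(R/P)$ is algebraic over $\kk$. It is \emph{locally closed} if it differs
from the intersection of the prime ideals properly containing it. We call $R$
\emph{Jacobson} if all its prime factors are semiprimitive.

\section{Half-bonds between prime algebras}

In this section $A$ and $B$ are prime left noetherian algebras, and $B$ is
right Goldie.

\begin{defn}\label{half}
A \emph{half-bond from $A$ to $B$} is a nonzero $(A,B)$-bimodule $U$ with the
following properties.
\begin{itemize}
\item[(a)] As a left $A$-module, $U$ is finitely generated and torsionfree.
\item[(b)] As a right $B$-module, $U$ is torsionfree, and there are elements
$w_1,\dots,w_m$ of $\overline U=U\otimes_BQ(B)$ such that
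$U\subseteq w_1B+\cdots+w_mB$.
\end{itemize}
We set $U^*=\Hom_B(U,B)$, and we write $T=\sum_{f\in U^*}f(U)$ for the trace
ideal of $U$ in $B$.
\end{defn}

Every bond is a half-bond. In general the right $B$-module $U$ need not be
finitely generated, and the module $\sum w_jB$ need not be stable under $A$.

\begin{lem}\label{basic}
Let $U$ be a half-bond from $A$ to $B$. Let $I$ and $J$ be nonzero ideals of
$A$ and $B$, respectively.
\begin{itemize}
\item[(a)] $\overline U$ is a $(Q(A),Q(B))$-bimodule of finite length on each
side, and
$$\overline U=(IU)Q(B)=Q(A)(UJ).$$
\item[(b)] There are nonzero ideals $J'$ of $B$ and $I'$ of $A$ such that
$$UJ'\subseteq IU,\qquad I'U\subseteq UJ.$$
\item[(c)] For every $g\in\Hom_{Q(B)}(\overline U,Q(B))$ there is a regular
element $b\in B$ such that $bg$ restricts to an element of $U^*$. In
particular $T\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The elements $w_j$ generate $\overline U$ over $Q(B)$, so $\overline U$
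has finite length on the right. Its elements have the form $ub^{-1}$ with
$u\in U$ and $b\in B$ regular. Hence a regular element of $A$ acts
injectively on $\overline U$, and therefore bijectively. This makes
$\overline U$ a $(Q(A),Q(B))$-bimodule.

The left $Q(A)$-module $Q(A)U$ is finitely generated, so it has finite
length. A regular element $b\in B$ maps it injectively into itself, hence
onto itself. Thus $Q(A)U$ is stable under all the elements $b^{-1}$, and it
equals $\overline U$. Finally, choose regular elements $a\in I$ and $b\in J$.
Then $(aU)Q(B)=a\overline U=\overline U$ and
$Q(A)(Ub)=\overline Ub=\overline U$.

(b) Let $u_1,\dots,u_n$ generate $U$ over $A$. By (a) there is a regular
element $b\in B$ with $u_ib\in IU$ for all $i$, and then $Ub\subseteq IU$.
So the ideal $J'=\{y\in B\mid Uy\subseteq IU\}$ is nonzero. By (a) again,
there is a regular element $a\in A$ with $aw_j\in UJ$ for all $j$. Then
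$$aU\subseteq\sum_j aw_jB\subseteq UJ,$$
so the ideal $I'=\{x\in A\mid xU\subseteq UJ\}$ is nonzero.

(c) Take for $b$ a common left denominator of $g(w_1),\dots,g(w_m)$. Then
$bg(U)\subseteq B$. Since $\overline U\ne0$ and $Q(B)$ is simple artinian,
we may choose $g\neq0$, and then $bg(U)\neq0$.
\end{proof}

\begin{prop}\label{rational}
If there is a half-bond from $A$ to $B$, then the centers of $Q(A)$ and
$Q(B)$ have a common finite field extension over $\kk$. In particular the
zero ideal of $A$ is rational if and only if the zero ideal of $B$ is
rational.
\end{prop}
\begin{proof}
Let $U$ be a half-bond, let $Z_A$ and $Z_B$ be the two centers, and let $E$
be the algebra of bimodule endomorphisms of $\overline U$. Both $Z_A$ and
$Z_B$ embed in the center of $E$.

Put $\Sigma=\End_{Q(B)}(\overline U)$. Then $Q(A)\subseteq\Sigma$, and $E$ is
the centralizer of $Q(A)$ in $\Sigma$. Evaluation at $w_1,\dots,w_m$ embeds
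$\Sigma$ in $\overline U^{\,m}$ as a left $Q(A)$-module, so $\Sigma$ has
finite length over $Q(A)$. Since $Q(A)$ is simple with center $Z_A$, every
nonzero ideal of $Q(A)\otimes_{Z_A}E$ meets $1\otimes E$. Hence the
multiplication map
$$Q(A)\otimes_{Z_A}E\longrightarrow\Sigma$$
is injective, and $\dim_{Z_A}E<\infty$.

This argument uses only that $\overline U$ has finite length on both sides,
so by symmetry $\dim_{Z_B}E<\infty$. Any residue field of the center of $E$
is then a finite extension of both $Z_A$ and $Z_B$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that there is a half-bond $U$ from $A$ to $B$.
\begin{itemize}
\item[(a)] If $B$ is primitive, then $A$ is primitive.
\item[(b)] If the zero ideal of $A$ is locally closed, then so is the zero
ideal of $B$.
\item[(c)] If $A$ is semiprimitive, then $B$ is semiprimitive.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $M$ be a faithful simple left $B$-module. Each $f\in U^*$ gives a map
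$U\otimes_BM\to M$, $u\otimes v\mapsto f(u)v$, and the images of these maps
span $TM=M$. Thus $U\otimes_BM\ne0$. Since $M$ is cyclic, the left $A$-module
$U\otimes_BM$ is a quotient of $U$. It is therefore finitely generated and
has a simple quotient $N$.

Suppose that $IN=0$ for a nonzero ideal $I$ of $A$. By Lemma \ref{basic}(b)
there is a nonzero ideal $J'$ of $B$ with $UJ'\subseteq IU$. From $J'M=M$ we
get $U\otimes_BM=I(U\otimes_BM)$. Hence $N=IN=0$, a contradiction. So $N$ is
faithful.

(b) Let $H\neq0$ be the intersection of the nonzero prime ideals of $A$, with
$H=A$ if there are none. By Lemma \ref{basic}(b) there is a nonzero ideal
$J_0$ of $B$ with $UJ_0\subseteq HU$. By induction,
$UJ_0^n\subseteq H^nU$ for all $n$.

Let $P$ be a nonzero prime ideal of $B$. Choose a nonzero ideal $I'$ of $A$
with $I'U\subseteq UP$. As $A$ is left noetherian, $I'$ contains a finite
product of prime ideals that contain $I'$. So $H^n\subseteq I'$ for some $n$,
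and
$$UJ_0^n\subseteq H^nU\subseteq UP.$$
Applying the elements of $U^*$ gives $TJ_0^n\subseteq P$, whence
$TJ_0\subseteq P$. The ideal $TJ_0$ is nonzero and does not depend on $P$.

(c) Suppose that the Jacobson radical $J$ of $B$ is nonzero. Put
$O=\End_B(U)$, so that
$$A\subseteq O\subseteq\Sigma=\End_{Q(B)}(\overline U).$$
Evaluation at finitely many elements of $U$ that generate $\overline U$ over
$Q(B)$ embeds $O$ in a finite direct sum of copies of $U$. Hence $O$ is a
noetherian left $A$-module.

Write $vf$ for the map $u\mapsto vf(u)$. The sums of the maps $vf$ with
$v\in UJ$ and $f\in U^*$ form an ideal $N$ of $O$. We claim that
$A\cap N\neq0$. The $Q(B)$-module $\overline U$ is finitely generated and
projective. So its identity map is a finite sum $\sum z_ig_i$ with
$z_i\in\overline U$ and $g_i\in\Hom_{Q(B)}(\overline U,Q(B))$. By Lemma
\ref{basic}(c), after replacing $(z_i,g_i)$ with $(z_ib_i^{-1},b_ig_i)$ for
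suitable regular $b_i$, we may assume that $g_i\in U^*$. By Lemma
\ref{basic}(a) there is a regular $a\in A$ with $az_i\in UJ$ for all $i$.
Then $a=\sum(az_i)g_i\in N$, which proves the claim.

Now let $x\in A\cap N$, say $x=\sum_{i=1}^rv_if_i$ with $v_i\in UJ$ and
$f_i\in U^*$. Then $x=\alpha\beta$, where
$$\beta:U\to B^r,\quad u\mapsto(f_i(u))_i,\qquad
\alpha:B^r\to U,\quad (b_i)_i\mapsto\sum_iv_ib_i.$$
The matrix $(f_i(v_j))$ of $\beta\alpha$ has its entries in $J$, so
$1-\beta\alpha$ is invertible. Therefore $1-x$ has the inverse
$$y=1+\alpha(1-\beta\alpha)^{-1}\beta\in O.$$
Since $y^n=(1-x)y^{n+1}$, the left $A$-modules $Ay^n$ form an ascending chain
in $O$. Thus $y^{n+1}\in Ay^n$ for some $n$, and so $y\in A$. It follows that
the nonzero ideal $A\cap N$ lies in the Jacobson radical of $A$.
\end{proof}

\section{Half-bonds attached to a complex of bimodules}

In this section $R$ and $S$ are left noetherian algebras.

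\begin{defn}
A complex $X$ of $(R,S)$-bimodules is called \emph{finite} if
\begin{itemize}
\item[(a)] every $H^i(X)$ is a finitely generated left $R$-module, and
\item[(b)] as a complex of right $S$-modules, $X$ is quasi-isomorphic to a
bounded above complex of finitely generated projective modules.
\end{itemize}
It is called \emph{faithful} if $X\Lo_SM\neq0$ for every nonzero left
$S$-module $M$.
\end{defn}

We may, and always do, replace a finite complex by a quasi-isomorphic bounded
above complex of projective $R\otimes_\kk S^{\op}$-modules. Its terms are then
projective over $S$, so that $X\otimes_S-$ computes $X\Lo_S-$.

\begin{lem}\label{fg}
If $X$ is finite and $M$ is a finitely generated left $S$-module, then every
$H^i(X\otimes_SM)$ is a finitely generated left $R$-module.
\end{lem}
\begin{proof}
Choose a resolution $L\to M$ with $L^{-j}=S^{n_j}$ for $j\geq0$ and all $n_j$
finite. The total complex of $X\otimes_SL$ is quasi-isomorphic to
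$X\otimes_SM$ as a complex of left $R$-modules. Both $X$ and $L$ are bounded
above. So the spectral sequence of the double complex gives
$H^i(X\otimes_SM)$ a finite filtration whose factors are subquotients of the
modules $H^{i+j}(X)^{n_j}$. These modules are noetherian.
\end{proof}

\begin{thm}\label{exist}
Let $X$ be a finite and faithful complex of $(R,S)$-bimodules, and let $P$ be
a prime ideal of $S$ such that $S/P$ is right Goldie. Then there are a prime
ideal $P'$ of $R$ and a half-bond from $R/P'$ to $S/P$.
\end{thm}
\begin{proof}
Put $B=S/P$ and $C=X\otimes_SB$, a complex of $(R,B)$-bimodules. As a complex
of right $B$-modules, $C$ is homotopy equivalent to a complex $(F,d)$ of
finitely generated projective modules. The complex
$C\otimes_BQ(B)=X\otimes_SQ(B)$ has nonzero cohomology, because $X$ is
faithful. Since $Q(B)$ is flat over $B$, there is an integer $i$ such that
$$H\otimes_BQ(B)\neq0,\qquad\text{where } H=H^i(C).$$
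As a right $B$-module, $H$ embeds in the finitely generated module
$G=F^i/d(F^{i-1})$. Hence $H\otimes_BQ(B)$ embeds in $G\otimes_BQ(B)$ and has
finite length over $Q(B)$. Choose a surjection
\begin{equation}\label{W}
\pi:H\otimes_BQ(B)\longrightarrow W
\end{equation}
onto a simple $(R,Q(B))$-bimodule. Let $P'$ be the annihilator of $W$ in $R$,
and let $U$ be the image of $H$ in $W$.

For an ideal $I$ of $R$, the subbimodule $IW$ is $0$ or $W$. Hence $P'$ is
prime. Put $A=R/P'$. The torsion submodule of the left $A$-module $W$ is a
subbimodule. If it were all of $W$, one regular element of $A$ would kill a
finite set of generators of $W$ over $Q(B)$. It would then kill $W$, which is
impossible since $W$ is faithful over $A$. So $W$ is torsionfree over $A$.
Together with Lemma \ref{fg}, this shows that $U$ satisfies Definition
\ref{half}(a).

The right $B$-module $U$ is torsionfree, and $U\otimes_BQ(B)=UQ(B)=W$. In
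particular $U\neq0$. As $Q(B)$ is semisimple, $\pi$ extends to a homomorphism
of right $Q(B)$-modules $G\otimes_BQ(B)\to W$. The image of $G$ under this
homomorphism is a finitely generated right $B$-submodule of $W$ containing
$U$. Thus $U$ satisfies Definition \ref{half}(b).
\end{proof}

Recall that a complex of modules is \emph{perfect} if it is quasi-isomorphic
to a bounded complex of finitely generated projective modules. We use the
following theorem of Rickard.

\begin{thm}[{\cite[Sections 3 and 4]{Ric2}}]\label{rickard}
If $R$ and $S$ are derived equivalent, then there are a complex $X$ of
$(R,S)$-bimodules and a complex $Y$ of $(S,R)$-bimodules, each perfect over
$R$ and over $S$, such that
$$X\Lo_SY\cong R,\qquad Y\Lo_RX\cong S,\qquad Y\cong\RHom_{S^{\op}}(X,S)$$
in the respective derived categories of bimodules.
\end{thm}

Such a complex $X$ is finite, because $R$ is left noetherian. It is faithful,
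because $Y\Lo_RX\Lo_SM\cong M$ for every left $S$-module $M$. For noetherian
algebras the complex $Y$ yields a second half-bond, between the same two prime
factors and in the opposite direction.

\begin{prop}\label{both}
Let $R$ and $S$ be derived equivalent noetherian algebras. For every prime
ideal $P$ of $S$ there is a prime ideal $P'$ of $R$ for which there exist
both a half-bond from $R/P'$ to $S/P$ and a half-bond from $S/P$ to $R/P'$.
\end{prop}
\begin{proof}
Take $X$ and $Y$ as in Theorem \ref{rickard}, and keep the notation of the
proof of Theorem \ref{exist}. Only the second half-bond remains to be found.

Consider the complex of $(B,R)$-bimodules $D=\Hom_B(C,B)$, and put
$K=H^{-i}(D)$. Since $C$ is homotopy equivalent to a bounded complex of
finitely generated projective right $B$-modules, $K$ is finitely generated as
a left $B$-module. Since $X$ is perfect over $S$, we have
$$D\cong\RHom_{S^{\op}}(X,B)\cong B\Lo_SY.$$
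So $K$ is also finitely generated as a right $R$-module, by Lemma \ref{fg}
for the opposite algebras.

The natural map
$$Q(B)\otimes_BD\longrightarrow\Hom_{Q(B)}(C\otimes_BQ(B),Q(B))$$
is a quasi-isomorphism, again because $C$ is perfect over $B$. Taking
cohomology gives an isomorphism of $(Q(B),R)$-bimodules
$$Q(B)\otimes_BK\cong\Hom_{Q(B)}(H\otimes_BQ(B),Q(B)).$$
By \eqref{W}, the right hand side contains the nonzero subbimodule
$W^*=\Hom_{Q(B)}(W,Q(B))$. Let $V$ be the intersection of $W^*$ with the image
of $K$.

Every element of $W^*$ is carried into $V$ by some regular element of $B$, so
$V\neq0$. As a subbimodule of a quotient of $K$, it is finitely generated on
both sides. It is torsionfree over $B$ and is annihilated on the right by
$P'$. Regular elements of $A=R/P'$ act bijectively on $W$ by Lemma
\ref{basic}(a), hence also on $W^*$. So $V$ is torsionfree over $A$, and it is
a half-bond from $B$ to $A$.
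\end{proof}

\section{Derived equivalences and primitive ideals}

We begin with two known facts, whose short proofs are included.

\begin{lem}\label{jac}
Let $R$ be a left noetherian algebra.
\begin{itemize}
\item[(a)] A locally closed prime ideal $P$ is primitive if $R/P$ is
semiprimitive.
\item[(b)] If all locally closed prime ideals of $R$ are primitive, then $R$
is Jacobson.
\end{itemize}
\end{lem}
\begin{proof}
(a) The ideal $P$ is an intersection of primitive ideals, and these cannot
all contain $P$ properly.

(b) Suppose not, and let $P$ be maximal among the prime ideals for which
$R/P$ is not semiprimitive. The Jacobson radical of $R/P$ is nonzero, and it
lies in every nonzero prime ideal of $R/P$ by the choice of $P$. So $P$ is
locally closed, hence primitive, a contradiction.
\end{proof}

\begin{lem}[{cf. \cite{IrSm}}]\label{goldie}
Let $S$ be a left noetherian algebra with no free subalgebra of rank two.
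Then every prime factor of $S$ is right Goldie.
\end{lem}
\begin{proof}
Let $B$ be a prime factor of $S$. A free subalgebra of $B$ would lift to $S$,
so $B$ has none of rank two. By the Faith--Utumi theorem \cite[3.2.6]{McRo}
we may write $Q(B)=M_n(L)$, with $L$ a division ring, in such a way that
$M_n(\Delta)\subseteq B$ for a left order $\Delta$ in $L$, possibly without
identity. We may assume that $\kk\Delta=\Delta$.

The domain $\kk+\Delta$ embeds in $B$ by scalar matrices. A domain with no
free subalgebra of rank two is right Ore \cite{Jat1}. The right quotient ring
of $\kk+\Delta$ is then a division subring of $L$ containing $\Delta$, so it
is $L$. Hence every element of $Q(B)$ has the form $x\delta^{-1}$ with
$x\in M_n(\Delta)$ and $0\ne\delta\in\Delta$. Thus $B$ is a right order in
the simple artinian ring $Q(B)$, and it is right Goldie.
\end{proof}

\begin{thm}\label{general}
Let $R$ and $S$ be left noetherian algebras which admit a finite and faithful
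complex of $(R,S)$-bimodules. Let $P$ be a prime ideal of $S$ such that $S/P$
is right Goldie.
\begin{itemize}
\item[(a)] If $R$ is Jacobson, then $S/P$ is semiprimitive.
\item[(b)] If $R$ satisfies the Dixmier--Moeglin equivalence, then
$$P\text{ is primitive}\iff P\text{ is rational}\iff P\text{ is locally closed}.$$
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{exist} there are a prime ideal $P'$ of $R$ and a half-bond
from $R/P'$ to $S/P$. Part (a) now follows from Proposition
\ref{transfer}(c). For (b) we prove three implications.

If $P$ is primitive, then $P'$ is primitive by Proposition
\ref{transfer}(a). So $P'$ is rational, and $P$ is rational by Proposition
\ref{rational}.

If $P$ is rational, then $P'$ is rational by Proposition \ref{rational}. So
$P'$ is locally closed, and $P$ is locally closed by Proposition
\ref{transfer}(b).

Finally, $R$ is Jacobson by Lemma \ref{jac}(b), so $S/P$ is semiprimitive by
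(a). Hence, if $P$ is locally closed, it is primitive by Lemma \ref{jac}(a).
\end{proof}

\begin{thm}\label{main}
Let $R$ and $S$ be derived equivalent left noetherian algebras whose prime
factors are right Goldie. Then $R$ satisfies the Dixmier--Moeglin equivalence
if and only if $S$ does, and $R$ is Jacobson if and only if $S$ is.

The hypothesis on prime factors holds for every algebra that is noetherian,
and for every left noetherian algebra with no free subalgebra of rank two. In
particular it holds for left noetherian algebras of finite Gelfand--Kirillov
dimension.
\end{thm}
\begin{proof}
Apply Theorem \ref{general} to the complexes $X$ and $Y$ of Theorem
\ref{rickard}. For the second paragraph, a prime noetherian algebra is Goldie
on both sides, and the remaining cases follow from Lemma \ref{goldie}.
\end{proof}

For noetherian algebras the conclusion can be refined, so that it also gives
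information when the Dixmier--Moeglin equivalence fails.

\begin{thm}\label{fine}
Let $R$ and $S$ be derived equivalent noetherian algebras. For every prime
ideal $P$ of $S$ there is a prime ideal $P'$ of $R$ such that
\begin{itemize}
\item[(a)] $P$ is primitive if and only if $P'$ is primitive;
\item[(b)] $P$ is locally closed if and only if $P'$ is locally closed;
\item[(c)] the centers of $Q(S/P)$ and $Q(R/P')$ have a common finite
extension, so that $P$ is rational if and only if $P'$ is rational.
\end{itemize}
Consequently each of the six implications between primitive, rational and
locally closed holds for all prime ideals of $R$ if and only if it holds for
all prime ideals of $S$.
\end{thm}
\begin{proof}
Choose $P'$ by Proposition \ref{both}, and apply Propositions \ref{rational}
and \ref{transfer} to both half-bonds. The last assertion follows because the
roles of $R$ and $S$ can be exchanged.
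\end{proof}

Theorem \ref{general} does not require the complex to be invertible, and so
it applies to other changes of algebra. Part (a) of the next corollary
contains the ascent to finite extensions studied in \cite{Let}.

\begin{cor}
Let $R$ be a left noetherian algebra satisfying the Dixmier--Moeglin
equivalence, and let $S$ be a left noetherian algebra whose prime factors are
right Goldie. Then $S$ satisfies the Dixmier--Moeglin equivalence in each of
the following cases.
\begin{itemize}
\item[(a)] Some $(R,S)$-bimodule is finitely generated over $R$ and is a
finitely generated projective generator over $S$.
\item[(b)] Some complex $X$ of $(R,S)$-bimodules is perfect on both sides,
and the natural map $S\to\RHom_R(X,X)$ is a quasi-isomorphism.
\end{itemize}
\end{cor}
\begin{proof}
The bimodule in (a) is a finite and faithful complex. The complex in (b) is
finite. It is faithful because, $X$ being perfect over $R$,
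$$\RHom_R(X,X\Lo_SM)\cong\RHom_R(X,X)\Lo_SM\cong M$$
for every left $S$-module $M$. Now use Theorem \ref{general}(b).
\end{proof}

We close with a standard example of tilting. It shows that the assignment
$P\mapsto P'$ in Theorem \ref{fine} cannot in general be chosen to be a
homeomorphism.

\begin{exa}
Identify $\kk$ with $\kk[x]/(x)$, and consider the noetherian algebras
$$R=\begin{pmatrix}\kk[x]&\kk[x]\\ x\kk[x]&\kk[x]\end{pmatrix},\qquad
S=\begin{pmatrix}\kk[x]&\kk\\ 0&\kk\end{pmatrix}.$$
Let $e_1,e_2$ be the diagonal idempotents of $R$. Right multiplication by the
matrix unit $e_{12}$ gives an exact sequence
$$0\longrightarrow Re_1\longrightarrow Re_2\longrightarrow L\longrightarrow0,$$
in which $\dim_\kk L=1$ and $e_1L=0$. The induced map $e_2Re_2\to e_1Re_2$ is
bijective. Hence
$$\Hom_R(L,Re_2)=\Ext^1_R(L,Re_2)=\Ext^1_R(L,L)=0.$$
So $Re_2\oplus L$ is a tilting module, and the opposite of its endomorphism
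algebra is $S$. By \cite{Ric1}, $R$ and $S$ are derived equivalent. But $R$
is prime, so $\spec R$ is irreducible, whereas $\spec S$ is the disjoint
union of $\spec\kk[x]$ and a point.
\end{exa}

\end{document}
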